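# A short proof that big Ramsey flows are universal completion flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zucker proved that if a Fraïssé structure admits a big Ramsey structure, then the associated flow is the unique universal completion flow of its automorphism group. We give a short, self-contained proof. The graph of the required factor map is obtained as a limit of orbit closures in the product of the two flows. Universality and uniqueness both follow from this one construction.

## 1. Introduction

Kechris, Pestov and Todorcevic [KPT] asked for a dynamical counterpart of big Ramsey degrees. Zucker provided the following one. All terms are defined in Section 2.

**Theorem A** (Zucker [Z, Theorem 1.6]). *Let $\mathbf K$ be a Fraïssé structure which admits a big Ramsey structure, and let $G=\operatorname{Aut}(\mathbf K)$. Then any big Ramsey flow is a universal completion flow, and any two universal completion flows are isomorphic.*

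**Previous work.** Many structures are now known to satisfy the hypothesis; see [B+, CDP, Hu] and the survey [HZ]. The only proof of Theorem A known to me is the original one, and later accounts such as [CDP, HZ] quote the theorem from [Z].

That proof works inside the greatest ambit $S(G)$. It represents $S(G)$ as an inverse limit of Čech–Stone compactifications and describes its semigroup multiplication level by level. It then lifts each completion flow to a subflow of $S(G)$, bounds the size of each level of the lift, and identifies a big Ramsey flow with its own lift. The factor map is a left multiplication in $S(G)$. Uniqueness is a separate argument, using an idempotent and the finiteness of the levels.

**What is new.** We prove the following statement directly, and observe that it implies both halves of Theorem A.

**Theorem B.** *Let $x$ be a completion point of a big Ramsey flow $X$, and let $y$ be a completion point of a flow $Y$. Then the orbit closure of $(x,y)$ in $X\times Y$ contains the graph of a surjective $G$-map $X\to Y$.*

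Theorem B is not stated in [Z], although in hindsight a map of this kind can be extracted from the construction there. Our contribution is the proof, which consists of one counting lemma and one compactness argument. It needs no greatest ambit, compact semigroups, idempotents, lifts or metrizability. It also never uses that $\mathbf K$ is countable.

The idea is to take limits of closed sets instead of points. A limit of points with dense orbits need not have a dense orbit. But a limit of closed subsets of $X\times Y$ which project onto both factors still projects onto both factors.

**Credit.** The lemma in Section 3 is the standard canonical partition argument; see [LSV], [Z, Proposition 4.11] and [HZ, Section 3]. We prove it in full. Comparing two flows through invariant subsets of their product goes back to Furstenberg [F], and our limit of sets is the classical Kuratowski limit along an ultrafilter. Finding a canonical object in an orbit closure is in the spirit of [BP]. No result from these papers is assumed.

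## 2. Definitions

We use the definitions of [Z, Section 1].

Let $\mathbf K$ be a Fraïssé structure with universe $K$: a countable relational structure in which every embedding of a finite substructure into $\mathbf K$ extends to an automorphism. Let $G$ be its automorphism group and $M$ its monoid of self-embeddings, both with the topology of pointwise convergence.

The letter $A$ always denotes a finite substructure of $\mathbf K$. Put
$$E_A=\operatorname{Emb}(A,\mathbf K)=\{g|_A: g\in G\},\qquad G_A=\{g\in G: g|_A=\mathrm{id}_A\}.$$
The subgroups $G_A$ form a neighbourhood base at the identity of $G$. The group $G$ is dense in $M$, and $M$ is its left completion. For $\eta\in M$ write $\eta E_A=\{\eta\circ f:f\in E_A\}$. A *colouring* is a map from some $E_A$ to a finite set.

**Flows.** A *flow* is a compact Hausdorff space $Y$ with a continuous right action of $G$. A *$G$-map* is a continuous equivariant map between flows. As usual, the action extends continuously to the left completion by
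$$y\eta=\lim_{G\ni g\to\eta}yg\qquad(y\in Y,\ \eta\in M).$$
In particular, $y\eta$ lies in the orbit closure of $y$, and $G$-maps commute with the action of $M$.

A point $y\in Y$ is a *completion point* if $y\eta G$ is dense in $Y$ for every $\eta\in M$. A *completion flow* is a flow with a completion point. It is *universal* if it has a surjective $G$-map onto every completion flow.

**Big Ramsey structures.** For a relational structure $u$ on $K$ and an injection $f$ into $K$, let $u\cdot f$ be the pullback of $u$ to the domain of $f$. Given a relational expansion $\mathbf K'$ of $\mathbf K$, let
$$X_A=\{\mathbf K'\cdot f:f\in E_A\}$$
be the set of expansions of $A$ that embed into $\mathbf K'$. We call $\mathbf K'$ a *big Ramsey structure* if, for every $A$, the set $X_A$ is finite and:

- **(R1)** for every colouring $c$ of $E_A$ there is $\eta\in M$ with $|c(\eta E_A)|\le |X_A|$;
- **(R2)** $\{\mathbf K'\cdot f:f\in\eta E_A\}=X_A$ for every $\eta\in M$.

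Condition (R1) says that the big Ramsey degree of $A$ is at most $|X_A|$. Condition (R2) says that the colouring $f\mapsto\mathbf K'\cdot f$ witnesses that the degree is no smaller.

**Big Ramsey flows.** Topologize the structures on $K$ in the language of $\mathbf K'$ by the basic clopen sets $\{u:u|_A=a\}$, and let $M$ act on them by pullback. Let $X$ be the closure of the orbit $\mathbf K'G$. Then $\{u|_A:u\in X\}=X_A$, and $u\mapsto(u|_A)_A$ identifies $X$ with a closed subset of the compact space $\prod_A X_A$. So $X$ is a flow. A *big Ramsey flow* is a flow isomorphic to such an $X$.

For $x\in X$ and $\eta\in M$ we have $\{(x\eta g)|_A:g\in G\}=\{x\cdot f:f\in\eta E_A\}$. Hence $x$ is a completion point exactly when
$$\{x\cdot f:f\in\eta E_A\}=X_A\qquad\text{for all $A$ and all }\eta\in M.\tag{1}$$
By (R2), $\mathbf K'$ is a completion point, so $X$ is a completion flow.

## 3. Proof of Theorem B

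Fix $X$ as above and completion points $x\in X$ and $y\in Y$. Call $\eta\in M$ *canonical* for a colouring $c$ of $E_A$ if
$$x\cdot f=x\cdot f'\ \Longrightarrow\ c(f)=c(f')\qquad\text{for all }f,f'\in\eta E_A.$$

**Lemma.** *Given finitely many colourings, possibly of different sets $E_A$, some $\eta\in M$ is canonical for all of them.*

*Proof.* We add the colourings one at a time, starting with $\eta=\mathrm{id}$. Suppose $\eta$ is canonical for the earlier ones, and let $c$, defined on $E_A$, be the next. Apply (R1) to the colouring $f\mapsto\big(x\cdot(\eta f),\,c(\eta f)\big)$. This gives $\theta\in M$ such that the set
$$\{(x\cdot f,\ c(f)):f\in\eta\theta E_A\}$$
has at most $|X_A|$ elements. By (1), every element of $X_A$ occurs as a first coordinate, so each occurs exactly once. Thus $\eta\theta$ is canonical for $c$. It is also canonical for the earlier colourings, because $\eta\theta E_B\subseteq\eta E_B$ for every finite $B$. ∎

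By the lemma, there is an ultrafilter $\mathcal U$ on the set $M$ such that, *for each colouring $c$, almost all $\eta$ are canonical for $c$*. Here "almost all" means all members of some set in $\mathcal U$. Define
$$Z_\eta=\overline{(x\eta,y\eta)G}\subseteq X\times Y,$$
$$Z=\{z\in X\times Y:\text{ each open neighbourhood of $z$ meets $Z_\eta$ for almost all }\eta\}.$$

The set $Z$ is closed, since an open set witnessing $z\notin Z$ witnesses the same for all of its points. It is $G$-invariant because every $Z_\eta$ is. It is contained in the closed set $\overline{(x,y)G}$ because every $Z_\eta$ is. We show that $Z$ is the required graph.

**Step 1: $Z$ projects onto $X$ and onto $Y$.** The two projections of $Z_\eta$ are compact and contain the dense sets $x\eta G$ and $y\eta G$, so they are $X$ and $Y$. Given $u\in X$, choose for each $\eta$ a point $v_\eta$ with $(u,v_\eta)\in Z_\eta$. By compactness $v=\lim_{\mathcal U}v_\eta$ exists, and then $(u,v)\in Z$. The argument for $Y$ is symmetric.

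**Step 2: if $(u,v_0)$ and $(u,v_1)$ lie in $Z$, then $v_0=v_1$.** Suppose not. Since $Y$ is Hausdorff and the action is continuous at $(v_0,\mathrm{id})$ and $(v_1,\mathrm{id})$, there are a finite $A$ and open sets $U_i\ni v_i$ such that the open sets
$$V_0=U_0G_A,\qquad V_1=U_1G_A$$
are disjoint. Define a colouring $c$ of $E_A$ by setting, for $g\in G$,
$$c(g|_A)=\begin{cases}0&\text{if }yg\in V_0,\\ 1&\text{otherwise.}\end{cases}$$
This is well defined, because $g|_A=h|_A$ implies $h\in gG_A$, and $V_0$ is $G_A$-invariant. Moreover, for $\zeta\in M$ and $i\in\{0,1\}$,
$$y\zeta\in V_i\ \Longrightarrow\ c(\zeta|_A)=i.\tag{2}$$
Indeed, any $g\in G$ close enough to $\zeta$ satisfies both $g|_A=\zeta|_A$ and $yg\in V_i$.

The set $O_i=\{u'\in X:u'|_A=u|_A\}\times V_i$ is an open neighbourhood of $(u,v_i)\in Z$. So for almost all $\eta$, the set $Z_\eta$ meets both $O_0$ and $O_1$, and $\eta$ is canonical for $c$. Fix one such $\eta$. Since the $O_i$ are open, there are $g_0,g_1\in G$ with
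$$(x\eta g_i,\ y\eta g_i)\in O_i.$$
Put $f_i=(\eta g_i)|_A\in\eta E_A$. Then $x\cdot f_0=u|_A=x\cdot f_1$, whereas (2) gives $c(f_0)=0$ and $c(f_1)=1$. This contradicts the fact that $\eta$ is canonical for $c$.

By Steps 1 and 2, $Z$ is the graph of a surjection $\varphi\colon X\to Y$. It is equivariant because $Z$ is invariant. It is continuous because it is a map between compact Hausdorff spaces with closed graph. ∎

## 4. Proof of Theorem A

Let $X$ be a big Ramsey flow. We saw in Section 2 that $X$ is a completion flow. By Theorem B it maps onto every completion flow, so it is universal.

Now let $Y$ be any universal completion flow, and let $y\in Y$ be a completion point. There is a surjective $G$-map $\pi\colon Y\to X$. The point $x=\pi(y)$ is a completion point of $X$, since $x\eta G=\pi(y\eta G)$ is dense for every $\eta\in M$. Theorem B gives a surjective $G$-map $\varphi\colon X\to Y$ with
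$$\operatorname{graph}(\varphi)\ \subseteq\ \overline{(\pi(y),y)G}\ \subseteq\ \{(\pi(v),v):v\in Y\}.$$
Thus $\pi\circ\varphi=\mathrm{id}_X$. As $\varphi$ is surjective, it is an isomorphism with inverse $\pi$. Every universal completion flow is therefore isomorphic to $X$. ∎

**Remark.** Countability of $\mathbf K$ was never used. With the same definitions, Theorems A and B hold for a relational structure of any cardinality in which every isomorphism between finite substructures extends to an automorphism.
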